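# Taut foliations and circle actions with no quasigeodesic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed hyperbolic 3-manifolds with a smooth, transversely oriented taut foliation of depth one which is transverse to no quasigeodesic flow and almost transverse to no pseudo-Anosov flow. The manifolds are non-orientable. Thus Thurston's conjecture on transverse pseudo-Anosov flows, and the theorems of Gabai–Mosher and Fenley–Mosher, become false when orientability is dropped. We also give closed orientable hyperbolic 3-manifolds whose fundamental groups act faithfully on the circle, but which carry no quasigeodesic flow and no pseudo-Anosov flow.

## 1. Introduction

The subject of this paper is the existence of quasigeodesic flows in closed hyperbolic 3-manifolds. A flow is *quasigeodesic* if its orbits lift to quasigeodesics of $\mathbb H^3$. Each lifted orbit then has two distinct endpoints in the sphere at infinity $S^2_\infty$, which ties the dynamics to the geometry of the manifold.

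Suspension flows are the first examples. Fenley [Fe4] proved that an Anosov flow in a closed hyperbolic 3-manifold is quasigeodesic exactly when it is not $\mathbb R$-covered. He deduced that a hyperbolic manifold with an Anosov flow has a quasigeodesic flow, after passing to at most a double cover.

Many other examples come from taut foliations. Thurston proposed that every transversely oriented taut foliation of a closed hyperbolic 3-manifold is almost transverse to a pseudo-Anosov flow; see [MZ, Conjecture 0.3] for a recent formulation. In oriented manifolds this was proved for finite depth foliations by Gabai and Mosher [Mo]. Calegari and Fenley proved it for foliations which are $\mathbb R$-covered or have one-sided branching [Cal1, Cal2, Fe1, Fe3]. In all these cases the flow is quasigeodesic [FM, Fe3].

One might expect orientability of the manifold to be a mere convenience here. Non-orientable manifolds can carry quasigeodesic flows, and every Anosov flow in a closed non-orientable hyperbolic 3-manifold is quasigeodesic [Fe4]. We show that orientability is essential, already in depth one.

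**Main Theorem.** *There are infinitely many closed non-orientable hyperbolic 3-manifolds with a $C^\infty$, transversely oriented, taut foliation $\mathcal F$ of depth one such that:*

1. *no flow transverse to $\mathcal F$ is quasigeodesic;*
2. *no pseudo-Anosov flow is almost transverse to $\mathcal F$.*

**Convention.** Flows are continuous and have no stationary points. A flow is *transverse* to $\mathcal F$ if, in every foliation chart, the transverse coordinate is strictly increasing along orbits. A pseudo-Anosov flow is *almost transverse* to $\mathcal F$ if one of its dynamic blow-ups [Mo] is transverse to $\mathcal F$. A foliation has *depth one* if it has non-compact leaves and these accumulate only on compact leaves.

In the orientable double cover the lifted foliation does have transverse quasigeodesic flows [FM]. A flow commuting with the covering involution would descend. So transverse flows cannot be chosen naturally, even in orientable manifolds:

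**Corollary 1.1.** *There are closed orientable hyperbolic 3-manifolds with a depth one foliation $\mathcal F$ and a free involution preserving $\mathcal F$ and its transverse orientation, such that no quasigeodesic flow transverse to $\mathcal F$ commutes with the involution.*

The obstruction does not depend on the presence of compact leaves.

**Theorem 1.2.** *There is a non-orientable hyperbolic genus two surface bundle over the circle with a transversely oriented taut foliation, without compact leaves, with the following property. Every transverse flow has a lifted orbit whose two ends converge to the same point of $S^2_\infty$.*

We also consider a second possible source of flows. A quasigeodesic or pseudo-Anosov flow in a closed orientable hyperbolic 3-manifold gives a faithful action of the fundamental group on the circle [Cal3, CD]. This is how one proves that the Weeks manifold has no such flow. We show that the converse fails.

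**Theorem 1.3.** *There are infinitely many closed orientable hyperbolic 3-manifolds whose fundamental groups act faithfully on the circle by orientation preserving homeomorphisms, but which have no essential lamination, no pseudo-Anosov flow and no quasigeodesic flow.*

**Remark 1.4.** These results are counterexamples, and their scope is narrower than that of a classification theorem such as [Fe4]. The Main Theorem says nothing about Thurston's conjecture in orientable manifolds, which is its central case. It concerns foliations rather than manifolds: the manifold of Theorem 1.2, for instance, has a quasigeodesic suspension flow.

### 1.1. Origin of the examples

Our foliations are assembled from stacks of saddles, as in Gabai's work [Ga]. Such a stack can spiral in either direction, and Yazdi [Ya] used this freedom to change Euler classes. We put two stacks with opposite spirals on the two sides of a Möbius band.

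The manifolds of Theorem 1.3 are among Fenley's manifolds without essential laminations [Fe2], whose groups were studied earlier by Roberts, Shareshian and Stein [RSS]. The new point is that they act on the circle. We deform representations into $\mathrm{PSL}_2(\mathbb R)$ until they kill a filling slope, a method used for orderability by Culler and Dunfield [CuD] among others.

### 1.2. Some ideas on the proof of the Main Theorem

Let $g$ be the core of the Möbius band. It is an orientation reversing isometry of $\mathbb H^3$, with attracting and repelling fixed points $g^+$ and $g^-$. Suppose that there is a transverse quasigeodesic flow, and consider an orbit crossing a lift of the band.

In forward time the orbit turns left, turns right, or follows the axis of $g$ forever. In the last case the spiraling of the stack ahead of it forces it towards $g^+$. The same three options exist in backward time. Since the other stack spirals the opposite way, an orbit which follows the axis in backward time also tends to $g^+$.

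The isometry $g$ exchanges left and right. A winding number argument then produces an orbit which follows the axis in both directions. Its two endpoints coincide, which is impossible. Informally, the forward trapped and the backward trapped points each contain a core of the band, and two cores of a Möbius band must meet. In an annulus they can be pushed apart.

### 1.3. Brief description of sections

Section 2 collects the results we quote. Section 3 contains the winding number lemma. The foliated manifolds are built in Sections 4 and 5, and the proof of the Main Theorem is completed in Section 6. Theorems 1.2 and 1.3 are proved in Sections 7 and 8. Section 9 lists some questions.

## 2. Background on transverse and quasigeodesic flows

Let $M$ be a closed hyperbolic 3-manifold and $\Gamma=\pi_1(M)$. Let $\mathcal F$ be a transversely oriented taut foliation of $M$. Each leaf of the lifted foliation is a properly embedded plane, with a positive and a negative side. A transverse flow has the following elementary properties.

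- A lifted orbit meets a lifted leaf at most once, and afterwards stays on its positive side.
- The set of points whose forward orbit crosses a given lifted leaf is open.
- Every point close enough to a compact leaf, on its negative side, crosses that leaf within time one.

We use three known results. When $M$ is non-orientable, they are applied in the orientable double cover.

**Theorem 2.1** (Calegari [Cal3]). *A quasigeodesic flow in $M$ is uniformly quasigeodesic. Hence each lifted orbit stays a uniformly bounded distance from a geodesic. The forward and backward endpoint maps $e^\pm:\mathbb H^3\to S^2_\infty$ are continuous and equivariant, and $e^+(x)\ne e^-(x)$ for every $x$.*

**Theorem 2.2** (Fenley–Mosher [FM]). *If a pseudo-Anosov flow is almost transverse to a transversely oriented taut foliation of finite depth in $M$, then it is quasigeodesic, and so is its transverse blow-up.*

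**Theorem 2.3** (Thurston, Bonahon [Bo]; Susskind–Swarup [SS]). *A closed, two-sided, incompressible surface in $M$ which is not a virtual fiber is quasi-Fuchsian. Let $\Pi$ and $\Pi'$ be lifts of such surfaces.*

1. *The closure of $\Pi$ in $\mathbb H^3\cup S^2_\infty$ is a disk, whose boundary $\partial\Pi$ is a Jordan curve. The two sides of $\Pi$ accumulate exactly on the two closed disks of $S^2_\infty$ bounded by $\partial\Pi$.*
2. *The set $\partial\Pi\cap\partial\Pi'$ is the limit set of the intersection of the two stabilizers.*
3. *If a fixed point of a nontrivial $h\in\Gamma$ lies in $\partial\Pi$, then a nontrivial power of $h$ preserves $\Pi$.*

## 3. A lemma on the Möbius band

Let $W=[-1,1]\times\mathbb R$, let $g(x,y)=(-x,y+1)$, and let $l=\{-1\}\times\mathbb R$.

**Lemma 3.1.** *Let $U,V$ be open subsets of $W$, invariant under $g^2$. Suppose that*
$$U\cap gU=\emptyset,\qquad V\cap gV=\emptyset,\qquad l\subset U\cup V .$$
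*Then some point of $W$ lies in none of $U$, $gU$, $V$, $gV$.*

*Proof.* Suppose the four sets cover $W$. Using the Euclidean distance, put
$$u(x)=d(x,W\setminus U)-d(x,W\setminus gU),$$
and define $v$ in the same way from $V$. Then $u$ is positive exactly on $U$ and negative exactly on $gU$, and $u\circ g=-u$. The same holds for $v$ and $V$.

The function $s=u+iv$ never vanishes, and $s\circ g=-s$. Since $W$ is simply connected, $s$ has a continuous argument $\vartheta:W\to\mathbb R$. The difference $\vartheta\circ g-\vartheta$ is a constant $k\pi$ with $k$ odd. Hence $\vartheta\circ g^2-\vartheta=2k\pi\neq0$, and $\vartheta$ is unbounded on $l$.

But at each point of $l$, one of $u,v$ is positive. So $s(l)$ misses the closed third quadrant, and $\vartheta$ is bounded on $l$. This is a contradiction. ∎

## 4. The block

### 4.1. Definition

Let $D$ be an octagon with sides
$$i_1,\ v_1,\ o_1,\ v_2,\ i_2,\ v_3,\ o_2,\ v_4$$
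in cyclic order. Let $r$ be the reflection which preserves $i_1$ and $i_2$ and exchanges $o_1$ with $o_2$. Choose a smooth $r$-invariant function $\sigma:D\to[0,1]$ with these properties:

- $\sigma^{-1}(0)=i_1\cup i_2$ and $\sigma^{-1}(1)=o_1\cup o_2$;
- $\sigma$ has no critical point on these four sides;
- $\sigma$ maps each $v_j$ diffeomorphically onto $[0,1]$.

Let
$$K=(D\times\mathbb R)/\langle g\rangle,\qquad g(z,t)=(rz,t+1).$$
This is a solid Klein bottle. The sides $i_1,i_2$ give two Möbius bands $m_1,m_2$ in $\partial K$. The sides $o_1,o_2$ give one annulus $A$, whose core we call $c$. The sides $v_j$ give two further annuli. The coordinates $(t,\sigma)$ identify each of these with $(\mathbb R/2\mathbb Z)\times[0,1]$.

Let $P$ be a compact orientable surface of genus at least two with two boundary circles. Parametrize each circle by $t\in\mathbb R/2\mathbb Z$, so that the two oriented circles are homologous in $P$. The *block* is
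$$N=K\cup (P\times[0,1]),$$
where $\partial P\times[0,1]$ is glued to the two annuli above. Its boundary has two components:
$$\Sigma_0=(P\times\{0\})\cup m_1\cup m_2,\qquad \Sigma_1=(P\times\{1\})\cup A .$$
The surface $\Sigma_0$ is non-orientable and $\Sigma_1$ is orientable.

### 4.2. The foliation of the block

Extend $\sigma$ to $N$ by the second coordinate of $P\times[0,1]$. The two boundary circles of $P$ are homologous, so $t \bmod 1$ extends over $P$. This gives a map $\tau:N\to\mathbb R/\mathbb Z$ which equals $t$ on $K$ and is constant on the vertical segments of $P\times[0,1]$. With suitable collars, $\sigma$ and $\tau$ are smooth.

Let $\eta(s)=e^{1/(1-s)}-e^{1/s}$. This is an increasing diffeomorphism from $(0,1)$ to $\mathbb R$, and $1/\eta'$ vanishes to infinite order at both ends. Consider the smooth one-form
$$\omega=d\sigma+\frac{d\tau}{\eta'(\sigma)} .$$
It vanishes nowhere. Indeed it equals $d\sigma$ along $\partial N$, it is positive on the vertical direction of $P\times[0,1]$, and it is positive on $\partial/\partial t$ in $K\setminus\partial N$.

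In the interior of $N$, the form $\omega$ is a positive multiple of the differential of
$$\theta=\tau+\eta\circ\sigma:\ \operatorname{int}N\to\mathbb R/\mathbb Z .$$
So $\omega$ defines a smooth, transversely oriented foliation of $N$. The surfaces $\Sigma_0,\Sigma_1$ are leaves, and the other leaves are the components of the fibers of $\theta$. The transverse orientation points into $N$ along $\Sigma_0$ and out of $N$ along $\Sigma_1$.

### 4.3. The universal cover

The universal cover $\widetilde N$ is a union of lifts of $K$, which we call *bindings*, and lifts of $P\times[0,1]$, which we call *pages*. The adjacency graph of these pieces is a tree $T$. A binding has four *faces* in $\partial\widetilde N$, and a page has two.

The adjacency graph of the faces of one boundary component maps to $T$ by a locally injective map, hence injectively. So each boundary component is a plane, has at most one face on each piece, and determines a subtree of $T$. In particular $\partial N$ is incompressible.

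**Lemma 4.1.** *The group $\pi_1(N)$ contains no $\mathbb Z^2$. If a nontrivial $h\in\pi_1(N)$ preserves two distinct boundary planes of $\widetilde N$, then one of the following holds.*

1. *The element $h$ preserves a page, and the only boundary planes it preserves are the two containing the faces of that page.*
2. *The element $h$ preserves a binding, and every boundary plane it preserves contains a face of that binding.*

*Proof.* Distinct boundary lines of $\widetilde P$ have stabilizers with trivial intersection. So a nontrivial element fixes at most one edge of $T$ at each page. If it has fixed points in $T$, its fixed set is therefore either a single page or a subtree of the star of one binding.

A subgroup $\mathbb Z^2$ would either fix a vertex of $T$ or contain a nontrivial element fixing a line pointwise. The first is impossible because vertex groups are free. The second is impossible because fixed sets are bounded.

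Two distinct faces of a binding are adjacent to at most one common page. So the subtrees of two distinct boundary planes have bounded or empty intersection. An element $h$ preserving both planes therefore fixes a vertex of $T$. It then fixes a vertex in the subtree of every plane that it preserves.

If the fixed set of $h$ is a single page, we are in case (1). Otherwise it lies in the star of a binding $B$. Each face of a page adjacent to $B$ lies in a plane containing a face of $B$, so we are in case (2). ∎

## 5. Construction of the foliated manifolds

Let $N'$ be a second copy of $N$, with the same foliation and the opposite transverse orientation. Form a closed manifold $M$ by gluing $N$ to $N'$ with diffeomorphisms $f_0$ of $\Sigma_0$ and $f_1$ of $\Sigma_1$. We impose two conditions.

- **(G0)** The map $f_0$ is the identity on $m_1$. It does not preserve the free homotopy class of the unoriented core of $m_2$.
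- **(G1)** The curves $c$ and $f_1(c)$ fill $\Sigma_1$.

For $f_0$, take a high power of a Dehn twist along a two-sided curve in $\Sigma_0\setminus m_1$ which meets the core of $m_2$ essentially. For $f_1$, take a high power of a pseudo-Anosov map.

The foliations of the two blocks are tangent to infinite order to the level sets of $\sigma$ along the boundary. So they fit together to give a $C^\infty$, transversely oriented foliation $\mathcal F$ of $M$, of depth one. A vertical segment of $P\times[0,1]$ meets every leaf of its block. Joining two such segments along the compact leaves and perturbing gives a closed transversal meeting every leaf. Hence $\mathcal F$ is taut.

**Proposition 5.1.** *The manifold $M$ is non-orientable and hyperbolic. The surfaces $\Sigma_0$ and $\Sigma_1$ are quasi-Fuchsian.*

*Proof.* The manifold contains a solid Klein bottle, so it is non-orientable. It is obtained by gluing two aspherical, irreducible blocks along incompressible surfaces. By Thurston's hyperbolization theorem for Haken manifolds [Th], it suffices to show that $\Gamma=\pi_1(M)$ contains no $\mathbb Z^2$.

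Such a subgroup would act on the tree dual to the lifts of $\Sigma_0\cup\Sigma_1$. By Lemma 4.1 it fixes no vertex, so it contains some $h\ne1$ fixing a line pointwise. Thus $h$ preserves each plane in a bi-infinite sequence of distinct planes, where consecutive ones bound a common lift of a block.

Suppose one of these planes covers $\Sigma_1$. By Lemma 4.1, applied on the two sides of that plane, the corresponding closed curve of $\Sigma_1$ can be homotoped off $c$ and also off $f_1^{-1}(c)$. This contradicts (G1).

So all the planes cover $\Sigma_0$. Case (2) of Lemma 4.1 then holds in every block, and consecutive planes contain the faces $i_1\times\mathbb R$ and $i_2\times\mathbb R$ of one binding. On some plane, $h$ is therefore a power of the core of $m_2$ as seen from $N$, and a power of the core of $m_1$ or $m_2$ as seen from $N'$. The option $m_2$ contradicts (G0). The option $m_1$ is impossible because $f_0(m_2)$ is disjoint from $m_1$, and disjoint one-sided curves are not homotopic. This proves that $M$ is hyperbolic.

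By Lemma 4.1, each of $\Sigma_0,\Sigma_1$ has two lifts whose stabilizers have cyclic intersection. Conjugates of a virtual fiber group are commensurable, so neither surface is a virtual fiber. Now apply Theorem 2.3. ∎

We may choose $f_1$ to act trivially on homology. Then every class in $H^1(P,\partial P;\mathbb Q)$ which vanishes on the twisting curve of $f_0$ extends to $M$. So $b_1(M)$ tends to infinity with the genus of $P$, and the construction gives infinitely many manifolds.

## 6. Completion of the proof of the Main Theorem

By Theorem 2.2, statement (2) follows from statement (1). To prove (1), suppose that $\Phi$ is a quasigeodesic flow transverse to $\mathcal F$.

### 6.1. Left and right

Fix a lift $\widetilde N\subset\mathbb H^3$ of $N$ and a binding $B=D\times\mathbb R$ in it. The stabilizer of $B$ is generated by $g(z,t)=(rz,t+1)$. Let $g^+$ and $g^-$ be the attracting and repelling fixed points of $g$ in $S^2_\infty$.

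Let $\Pi$ and $\Pi_2$ be the boundary planes of $\widetilde N$ containing $i_1\times\mathbb R$ and $i_2\times\mathbb R$. Both are invariant under $g$, and the flow enters $\widetilde N$ through both. The other two faces of $B$ lie in planes $Q$ and $gQ$, through which the flow exits.

The element $g$ acts on $\Pi$ as a glide reflection. So it exchanges the two arcs of $\partial\Pi\setminus\{g^\pm\}$. Call one of them the *left arc*.

For each boundary plane $R$ of $\widetilde N$, let $\Delta(R)\subset S^2_\infty$ be the closed disk on which the side of $R$ away from $\widetilde N$ accumulates. These disks have disjoint interiors. Lemma 4.1 and Theorem 2.3 give two facts:

- $\Delta(\Pi)\cap\Delta(\Pi_2)=\{g^+,g^-\}$;
- if $R$ is not one of $\Pi,\Pi_2,Q,gQ$, then $\Delta(R)$ contains neither $g^+$ nor $g^-$.

By the first fact, the set
$$S^2_\infty\setminus\big(\operatorname{int}\Delta(\Pi)\cup\operatorname{int}\Delta(\Pi_2)\cup\{g^\pm\}\big)$$
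has exactly two components. Each contains one arc of $\partial\Pi\setminus\{g^\pm\}$. Let $E$ be the component containing the left arc. The other component is $gE$, and $g^2E=E$.

The connected set $\Delta(Q)\setminus\{g^\pm\}$ lies in one of these components. After exchanging the names of $Q$ and $gQ$ if necessary, it lies in $E$.

The forward orbit of a point $x\in\Pi$ stays on the positive sides of both $\Pi$ and $\Pi_2$. Therefore
$$e^+(\Pi)\subset E\cup gE\cup\{g^\pm\}.$$
The set $E$ is relatively open in this union. Define
$$U=\{x\in\Pi:\ e^+(x)\in E,\ \text{ or the forward orbit of }x\text{ crosses }Q\}.$$
This set is open and invariant under $g^2$.

An orbit which crosses $Q$ stays beyond $Q$. It does not cross $gQ$, and its endpoint lies in $\Delta(Q)$, hence not in $gE$. The same holds with $Q,E$ and $gQ,gE$ exchanged. It follows that $U\cap gU=\emptyset$.

### 6.2. Trapped orbits

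**Lemma 6.1.** *If $x\in\Pi\setminus(U\cup gU)$, then $e^+(x)=g^+$.*

*Proof.* We have $e^+(x)\in\{g^+,g^-\}$, and the forward orbit of $x$ crosses neither $Q$ nor $gQ$. If it left $\widetilde N$ through another plane $R$, its endpoint would lie in $\Delta(R)$, which misses $g^\pm$. So the orbit stays in the interior of $\widetilde N$ for all positive times.

Lift $\tau$ to a continuous function $\tilde\tau:\widetilde N\to\mathbb R$. It satisfies $\tilde\tau\circ g=\tilde\tau+1$. By transversality, $\tilde\tau+\eta\circ\sigma$ increases along the orbit. Points close to $\Sigma_1$ leave $N$, so $\eta\circ\sigma$ is bounded above along the orbit. Hence $\tilde\tau$ is bounded below along the forward orbit.

Suppose that $e^+(x)=g^-$. Being a quasigeodesic, the forward orbit stays a bounded distance from the axis of $g$. So it contains points $y_k$ such that $g^{n_k}y_k$ lies in a fixed compact subset of $\widetilde N$, where $n_k\to+\infty$. Then $\tilde\tau(y_k)\to-\infty$, a contradiction. ∎

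Now consider the lift $\widetilde N'$ of $N'$ on the other side of $\Pi$. Since $f_0$ is the identity on $m_1$, this lift has a binding which shares the face $i_1\times\mathbb R$ with $B$. The same element $g$ acts on that binding by $(z,t)\mapsto(rz,t+1)$.

We reversed the transverse orientation on $N'$. So the time reversal of $\Phi$ crosses the foliation of $N'$ in the same way that $\Phi$ crosses the foliation of $N$. Repeat the construction above for the reversed flow in $\widetilde N'$, keeping the same left arc. We obtain a set $E'\subset S^2_\infty$ containing the left arc, and an open set $V\subset\Pi$, with the following properties:

- $e^-(\Pi)\subset E'\cup gE'\cup\{g^\pm\}$, and $E'$ is relatively open in this union;
- $V$ contains every $x\in\Pi$ with $e^-(x)\in E'$;
- $g^2V=V$ and $V\cap gV=\emptyset$;
- if $x\in\Pi\setminus(V\cup gV)$, then $e^-(x)=g^+$.

### 6.3. An orbit trapped in both directions

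**Lemma 6.2.** *If $x_n\in\Pi$ converges to a point $\xi$ of the left arc, then $x_n\in U\cup V$ for all large $n$.*

*Proof.* By Theorem 2.1, the geodesic from $e^-(x_n)$ to $e^+(x_n)$ passes within a uniformly bounded distance of $x_n$. So every subsequence has a further subsequence along which $e^+(x_n)\to\xi$ or $e^-(x_n)\to\xi$.

In the first case $e^+(x_n)\in E$ for large $n$, because $\xi\in E$ and $E$ is relatively open. Then $x_n\in U$. In the second case $x_n\in V$ for large $n$, for the same reason. ∎

Give $\Sigma_0$ a hyperbolic metric, so that $\Pi$ becomes a hyperbolic plane with ideal circle $\partial\Pi$. Let $l$ be the curve at distance $d$ from the axis of $g$ in $\Pi$, on the left side. The set $U\cup V$ is invariant under $g^2$, and $l$ is compact modulo $g^2$. By Lemma 6.2, $l\subset U\cup V$ when $d$ is large enough.

The closed strip between $l$ and $gl$ is equivariantly homeomorphic to the strip $W$ of Section 3. Lemma 3.1 gives a point $x\in\Pi$ which lies in none of $U,gU,V,gV$. By Lemma 6.1 and its counterpart in $\widetilde N'$,
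$$e^+(x)=g^+=e^-(x).$$
This contradicts Theorem 2.1, and completes the proof of the Main Theorem. ∎

## 7. Examples without compact leaves

*Proof of Theorem 1.2.* We first construct the manifold. Consider the three-fold covers of the torus which are branched only over the origin, with a single point above it. They have genus two. They correspond to the three conjugacy classes of surjections from the free group of rank two onto the symmetric group $S_3$.

The linear map $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ permutes these three classes. Some orbit has odd length, so an odd power of this map lifts to a homeomorphism $f$ of one of the covers. The map $f$ is pseudo-Anosov, with a single singularity, which has six prongs. It reverses the orientation of the surface and preserves the orientation of the unstable direction.

The mapping torus $M$ of $f$ is non-orientable and hyperbolic. The two-dimensional stable foliation of the suspension flow is transversely oriented. Split it open along its singular leaf. The result is a transversely oriented lamination with a single complementary region, which is a bundle of ideal hexagons over the circle.

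Along the sides of the hexagon, the transverse orientation points alternately inward and outward. The monodromy reverses the orientation of the hexagon and preserves these two types of side. So we may take it to be a reflection $r$ preserving two opposite sides. A lift of the complementary region is the product of the hexagon with $\mathbb R$, and its stabilizer is generated by $g(z,t)=(rz,t+1)$.

The diagonal perpendicular to the mirror of $r$ divides the hexagon into two $r$-invariant ideal squares. It sweeps out a Möbius band, which we add as a leaf. Orient this leaf transversely so that the types of the sides alternate around each square. Call the squares $D_+$ and $D_-$, so that the transverse orientation along the diagonal points from $D_-$ to $D_+$. In each square, $r$ exchanges the two sides adjacent to the diagonal.

Fill the two square bundles with stacks of saddles. Choose $r$-invariant functions $h_\pm$ on the open squares. They should tend to $-\infty$ at the inward sides and to $+\infty$ at the outward sides, and be monotone across each cusp. Take as leaves the level sets of
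$$t+h_+\ \text{ over } D_+,\qquad -t+h_-\ \text{ over } D_- .$$
This gives a transversely oriented foliation of $M$ with no compact leaves, which is therefore taut.

Let $\Phi$ be any transverse flow, and let $\Pi$ be the lifted diagonal leaf. Call one end of the diagonal *left*. Let $U\subset\Pi$ consist of the points whose forward orbit leaves $D_+\times\mathbb R$ through the side adjacent to the left end. Let $V\subset\Pi$ consist of the points whose backward orbit leaves $D_-\times\mathbb R$ through the side adjacent to the left end.

These sets are open and invariant under $g^2$, and each is disjoint from its image under $g$. The cusps become arbitrarily thin, so an orbit which is deep in a cusp crosses it in a short time. Hence $U$ and $V$ both contain every line $\{z\}\times\mathbb R$ with $z$ far enough to the left.

By Lemma 3.1, there is $x\in\Pi$ whose forward orbit stays in $D_+\times\mathbb R$ and whose backward orbit stays in $D_-\times\mathbb R$. After time one, the forward orbit stays away from the sides and from the deep parts of the cusps. So, modulo $g$, it remains in a compact subset of the interior.

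On that compact set $h_+$ is bounded, and $t+h_+$ increases by a definite amount in each unit of time. Therefore $t\to+\infty$ along the forward orbit. In the same way $-t+h_-\to-\infty$ along the backward orbit, so again $t\to+\infty$. Both halves of the orbit stay a bounded distance from the axis of $g$, so both converge to $g^+$. ∎

## 8. Circle actions without flows

Let $X_m$ be the once-punctured torus bundle with fundamental group
$$G=\langle a,b,t\mid t^{-1}at=aba^{m-1},\ t^{-1}bt=a^{-1}\rangle .$$
Its monodromy has trace $m$. The peripheral subgroup is generated by the commuting elements $t$ and $\lambda=aba^{-1}b^{-1}$. Let $X_m(p,q)$ be the Dehn filling which kills $t^p\lambda^q$.

**Theorem 8.1** (Fenley [Fe2]). *If $m\le-4$ and $|p-2q|=1$, then $X_m(p,q)$ has no essential lamination.*

**Proposition 8.2.** *Let $m\le-7$. For all large $q$, the group $\pi_1X_m(2q+1,q)$ has a representation into $\mathrm{PSL}_2(\mathbb R)$ with infinite image.*

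*Proof.* Put $n=-m-2\ge5$ and $w=ata$. Eliminating $b=ta^{-1}t^{-1}$, the remaining relation becomes $wa^{n+1}w=tat$. Since $t=a^{-1}wa^{-1}$, we obtain
$$G=\langle a,w\mid a\,wa^{n+1}w\,a=wa^{-1}w\rangle .$$
The same substitution gives $\lambda=t^{-1}wa^nwt^{-1}$. As $\lambda$ commutes with $t$,
$$d:=t^2\lambda=wa^nw .$$
The filling in question kills $td^q$.

We look for representations into $\mathrm{SU}(1,1)\cong\mathrm{SL}_2(\mathbb R)$ of the form
$$a=\begin{pmatrix}e^{i\alpha}&0\\0&e^{-i\alpha}\end{pmatrix},\qquad
w=\begin{pmatrix}\rho e^{-in\alpha/2}&z\\ z&\rho e^{in\alpha/2}\end{pmatrix},$$
where $\rho>1$ and $z=\sqrt{\rho^2-1}$. For each integer $j$, the first row of $wa^jw$ is
$$\Big(\ \rho^2e^{i(j-n)\alpha}+z^2e^{-ij\alpha},\ \ 2\rho z\cos\big((j-\tfrac n2)\alpha\big)\ \Big).$$
So the off-diagonal entries of the two sides of the relation always agree. The diagonal entries agree exactly when
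$$\rho^2\sin\big((\tfrac n2+2)\alpha\big)=(\rho^2-1)\sin\tfrac{n\alpha}2 .$$
At $\alpha=\pi/n$ this gives $\rho^2=1/(1-\cos\frac{2\pi}n)$, which exceeds $1$ because $n\ge5$. Solving for $\rho$, we get a continuous family of representations of $G$ for $\alpha$ near $\pi/n$.

At $\alpha=\pi/n$ the trace of $t$ is $-2\sqrt2\cos(\pi/n)$, which is less than $-2$. So for $\alpha$ near $\pi/n$ we can write $t=-\exp Y$, where $Y$ depends continuously on $\alpha$ and has real eigenvalues $\pm L\neq0$.

The formula above with $j=n$ shows that $d$ is the identity at $\alpha=\pi/n$. Since $d$ commutes with $t$, for nearby $\alpha$ we have $d=\exp(sY)$. Here $s$ is a continuous real function of $\alpha$ which vanishes at $\pi/n$.

The off-diagonal entry of $t$ is $z$. Comparing the two expressions for the off-diagonal entry of $d$ gives
$$-z\,\frac{\sinh(sL)}{\sinh L}=2\rho z\cos\tfrac{n\alpha}2 .$$
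Thus $s$ changes sign at $\alpha=\pi/n$. For every large $q$ there is therefore some $\alpha$ with $s=-1/q$, and then $td^q=-I$.

The projectivized representation factors through $\pi_1X_m(2q+1,q)$. Its image contains the hyperbolic element $t$, so it is infinite. ∎

*Proof of Theorem 1.3.* Fix $m\le-7$. By Thurston's Dehn filling theorem [Th], the manifolds $M=X_m(2q+1,q)$ are hyperbolic for large $q$, and infinitely many of them are distinct.

By Theorem 8.1, $M$ has no essential lamination. A pseudo-Anosov flow would give one, by splitting open its singular stable leaves [GO]. So $M$ has no pseudo-Anosov flow. Frankel and Landry [FL] proved that every quasigeodesic flow in a closed hyperbolic 3-manifold can be deformed to a pseudo-Anosov flow. So $M$ has no quasigeodesic flow either.

It remains to obtain a faithful action from Proposition 8.2. The argument is standard; see [BC]. The kernel $H$ of the representation has infinite index in $\pi_1(M)$. Each nontrivial finitely generated subgroup of $H$ is the fundamental group of a compact orientable irreducible 3-manifold with nonempty boundary, and so it surjects onto $\mathbb Z$. By the Burns–Hale theorem [BH], $H$ is left orderable.

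The quotient $\pi_1(M)/H$ acts faithfully on the circle, so it is circularly orderable. An extension of a circularly orderable group by a left orderable kernel is circularly orderable. Finally, a countable circularly orderable group acts faithfully on the circle by orientation preserving homeomorphisms. ∎

## 9. Future questions

A) Does every closed non-orientable hyperbolic 3-manifold carry a quasigeodesic flow? These manifolds have positive first Betti number. In our examples, Lemma 3.1 gives no contradiction once the spiral of one stack is reversed, so a negative answer would need a further obstruction.

B) The foliations constructed here have proper minimal sets. Is there a minimal, transversely oriented foliation of a non-orientable hyperbolic 3-manifold with no transverse quasigeodesic flow?

C) The circle action of a quasigeodesic flow comes with an equivariant Peano curve in $S^2_\infty$, as in the applications of [Fe4]. Theorem 1.3 shows that a circle action alone does not produce a flow. Does a circle action together with such a curve suffice?

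## References

[BC] I. Ba and A. Clay, *Circular orderability of 3-manifold groups*, Algebr. Geom. Topol. 25 (2025).

[Bo] F. Bonahon, *Bouts des variétés hyperboliques de dimension 3*, Ann. of Math. 124 (1986).

[BH] R. Burns and V. Hale, *A note on group rings of certain torsion-free groups*, Canad. Math. Bull. 15 (1972).

[Cal1] D. Calegari, *The geometry of $\mathbb R$-covered foliations*, Geom. Topol. 4 (2000).

[Cal2] D. Calegari, *Foliations with one-sided branching*, Geom. Dedicata 96 (2003).

[Cal3] D. Calegari, *Universal circles for quasigeodesic flows*, Geom. Topol. 10 (2006).

[CD] D. Calegari and N. Dunfield, *Laminations and groups of homeomorphisms of the circle*, Invent. Math. 152 (2003).

[CuD] M. Culler and N. Dunfield, *Orderability and Dehn filling*, Geom. Topol. 22 (2018).

[Fe1] S. Fenley, *Foliations, topology and geometry of 3-manifolds: $\mathbb R$-covered foliations and transverse pseudo-Anosov flows*, Comment. Math. Helv. 77 (2002).

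[Fe2] S. Fenley, *Laminar free hyperbolic 3-manifolds*, Comment. Math. Helv. 82 (2007).

[Fe3] S. Fenley, *Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry*, Geom. Topol. 16 (2012).

[Fe4] S. Fenley, *Non $\mathbb R$-covered Anosov flows in hyperbolic 3-manifolds are quasigeodesic*, arXiv:2210.09238.

[FM] S. Fenley and L. Mosher, *Quasigeodesic flows in hyperbolic 3-manifolds*, Topology 40 (2001).

[FL] S. Frankel and M. Landry, *From quasigeodesic to pseudo-Anosov flows*, preprint (2025).

[Ga] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983).

[GO] D. Gabai and U. Oertel, *Essential laminations in 3-manifolds*, Ann. of Math. 130 (1989).

[MZ] T. Massoni and J. Zung, *Ziggurats, taut foliations, and contact structures*, arXiv:2608.30031.

[Mo] L. Mosher, *Laminations and flows transverse to finite depth foliations*, preprint (1996).

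[RSS] R. Roberts, J. Shareshian and M. Stein, *Infinitely many hyperbolic 3-manifolds which contain no Reebless foliation*, J. Amer. Math. Soc. 16 (2003).

[SS] P. Susskind and G. Swarup, *Limit sets of geometrically finite hyperbolic groups*, Amer. J. Math. 114 (1992).

[Th] W. Thurston, *Three-dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982).

[Ya] M. Yazdi, *On Thurston's Euler class-one conjecture*, Acta Math. 225 (2020).
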